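# A short proof of the Knudsen–Li decomposition theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knudsen and Li proved that the mod $p$ Cartan–Leray spectral sequence of a Euclidean configuration space splits as a direct sum indexed by partitions. We give a one-page proof by writing down the projections onto the summands. They are polynomials in operators that push some of the points into a half-space. The same operators split the $p$-local cochain complex equivariantly, up to quasi-isomorphism.

## 1. Introduction

### The theorem

Fix $n\ge2$, $k\ge1$ and a prime $p$. Unless stated otherwise, coefficients lie in a field of characteristic $p$. Let
$$F_k=\{(z_1,\dots,z_k)\in(\mathbb R^n)^k : z_a\ne z_b\text{ for }a\ne b\},\qquad B_k=F_k/\Sigma_k .$$
Let $C$ be the singular cochain complex of $F_k$, and let $W$ be a free resolution of the trivial $\Sigma_k$-module. The *Cartan–Leray spectral sequence* $E(k)$ is the spectral sequence of the double complex $\operatorname{Hom}_{\Sigma_k}(W_s,C^t)$, filtered by $s$ [Br, Ch. VII]:
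$$E(k)_2^{s,t}=H^s(\Sigma_k;H^t(F_k))\ \Longrightarrow\ H^{s+t}(B_k).$$

For $a\neq b$, let $\alpha_{ab}\in H^{n-1}(F_k)$ be the pullback of the standard generator along
$$\gamma_{ab}:F_k\to\mathbb R^n\setminus\{0\},\qquad z\mapsto z_b-z_a .$$
By the classical theorem of Arnold and Cohen [Ar], [Co], these classes generate the ring $H^*(F_k)$.

A monomial $\alpha_{a_1b_1}\cdots\alpha_{a_mb_m}$ determines a graph with vertices $1,\dots,k$ and edges $a_ib_i$. Its *type* is the partition of $k$ formed by the sizes of the connected components of this graph. Let $M_\lambda$ be the span of the monomials of type $\lambda$. Then, as $\Sigma_k$-modules,
$$H^*(F_k)=\bigoplus_{\lambda\vdash k}M_\lambda. \tag{1}$$
That this sum is direct is also classical, and we reprove it after Lemma 1.

Write $\lambda\preccurlyeq\mu$ if $\lambda$ is obtained from $\mu$ by splitting a part $pr$ into $p$ parts equal to $r$, zero or more times. "Maximal" always refers to this order.

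**Theorem** (Knudsen–Li [KL, Theorem 1.1]). *For each maximal $\mu\vdash k$ there is a spectral subsequence $E(k,\mu)\subseteq E(k)$ with*
$$E(k,\mu)_2=\bigoplus_{\lambda\preccurlyeq\mu}H^*(\Sigma_k;M_\lambda).$$
*Moreover, $E(k)=\bigoplus_{\mu\text{ maximal}}E(k,\mu)$ as spectral sequences.*

Here a *spectral subsequence* of $E$ is a family of subcomplexes $E'_r\subseteq E_r$, for $r\ge2$, such that $H(E'_r)\to H(E_r)=E_{r+1}$ is an isomorphism onto $E'_{r+1}$.

### Previous work

Cohen [Co] determined $E(p)$ completely. For general $k$, the only previous proof of the theorem that I know is the one in [KL]. It constructs the projections by strong induction on $k$, passing through tensor products of smaller spectral sequences by restriction and transfer along Young subgroups. To evaluate these maps, it identifies $M_\lambda$ as an induced module and applies Shapiro's lemma and the double coset formula. It then shows that certain sums over double cosets are prime to $p$, using a bijection, a generating function, and a case analysis with Lucas' theorem.

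### What is new

The proof in Section 2 gives the projection onto $E(k,\mu)$ by the closed formula (3). It rests on three observations.

1. Summing certain self-maps of $F_k$ over all subsets of a given size produces a strictly equivariant cochain map. Its effect can therefore be computed on monomials in $H^*(F_k)$, with no calculation in group cohomology.
2. The eigenvalues of these maps are the coefficients of $\prod_i(1+x^{\lambda_i})$. Modulo $p$, this polynomial records exactly the maximal partition above $\lambda$.
3. Interpolation in the eigenvalues then gives all the projections at once.

There is no induction on $k$, no change of group, no double coset, and no case distinction on $n$, $p$ or $\mu$. The only outside inputs are the definition of $E(k)$ and the fact that the $\alpha_{ab}$ generate $H^*(F_k)$. No result of [KL] is used.

Section 3 strengthens the theorem to a $p$-local splitting of cochains. Section 4 derives the Arone–Mahowald vanishing theorem, which is the application given in [KL]. Neither section is needed for the theorem itself.

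### Sources of the ideas

The map $\phi_S$ below is the composite of a "map out" and a "map in" of [KL, §3.3], for two blocks. Lemma 1 is an elementary counterpart of the two-block case of their double coset calculation. Generating polynomials and the Frobenius identity also appear in [KL, §5].

For $n=1$, the map $\phi_S$ acts on orderings as an inverse riffle shuffle, and Lemma 1 is analogous to the eigenvalue formula of Bidigare, Hanlon and Rockmore [BHR]. Lemma 2 is a form of the arithmetic behind the classification of simple modules for the mod $p$ descent algebra [AW]. Idempotents of that algebra were used to decompose tensor and Lie powers in [ES] and [BS].

## 2. Proof of the theorem

For $\lambda\vdash k$, define integers $c_j(\lambda)$ by
$$f_\lambda(x)=\prod_i\bigl(1+x^{\lambda_i}\bigr)=\sum_{j=0}^k c_j(\lambda)\,x^j .$$

### Step 1: the operators

Write $\mathbb R^n=\mathbb R\times\mathbb R^{n-1}$. The maps
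$$h_+(t,y)=(e^t,y),\qquad h_-(t,y)=(-e^{-t},y)$$
embed $\mathbb R^n$ as two disjoint half-spaces. For $S\subseteq\{1,\dots,k\}$, let $\phi_S:F_k\to F_k$ apply $h_+$ to the points labelled by $S$ and $h_-$ to all the others. Define cochain maps
$$T_j=\sum_{|S|=j}\phi_S^*:\ C\to C\qquad(0\le j\le k).$$
Since $\sigma\phi_S\sigma^{-1}=\phi_{\sigma(S)}$ for $\sigma\in\Sigma_k$, each $T_j$ is $\Sigma_k$-equivariant.

**Lemma 1.** *The map $T_j$ acts on $M_\lambda$ as multiplication by $c_j(\lambda)$.*

*Proof.* Suppose that $a$ and $b$ are both in $S$, or both outside $S$. Then $\gamma_{ab}\phi_S(z)=h(z_b)-h(z_a)$ for a single $h\in\{h_+,h_-\}$. For $0\le u\le1$, the map $(1-u)h+u\,\mathrm{id}$ is injective, because it is strictly increasing in $t$ and preserves $y$. Hence $\gamma_{ab}\phi_S\simeq\gamma_{ab}$, and $\phi_S^*\alpha_{ab}=\alpha_{ab}$.

If exactly one of $a,b$ is in $S$, then $\gamma_{ab}\phi_S$ lands in one of the contractible sets $\{t>0\}$ and $\{t<0\}$. Hence $\phi_S^*\alpha_{ab}=0$.

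Since $\phi_S^*$ is a ring homomorphism, a monomial $\omega$ with graph $\Gamma$ satisfies
$$\phi_S^*\omega=\begin{cases}\omega&\text{if $S$ is a union of components of $\Gamma$,}\\ 0&\text{otherwise.}\end{cases}\tag{2}$$
If $\omega$ has type $\lambda$, exactly $c_j(\lambda)$ unions of components have $j$ elements. ∎

Formula (2) also shows that the sum (1) is direct. Monomials of different types lie in different joint eigenspaces of the operators $\phi_S^*$, since the components of a graph are its minimal nonempty unions of components.

### Step 2: the eigenvalues modulo $p$

**Lemma 2.** *Each $\lambda\vdash k$ lies below exactly one maximal partition. For maximal $\mu$, we have $\lambda\preccurlyeq\mu$ if and only if $f_\lambda=f_\mu$ in $\mathbb F_p[x]$.*

*Proof.* By finiteness, each $\lambda$ lies below some maximal partition. Since $1+x^{pr}=(1+x^r)^p$ in $\mathbb F_p[x]$, the relation $\lambda\preccurlyeq\mu$ implies $f_\lambda=f_\mu$. It therefore suffices to show that $f_\mu\ne f_\nu$ for distinct maximal $\mu$ and $\nu$.

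Let $r$ be the smallest integer whose multiplicities $m$ in $\mu$ and $m'$ in $\nu$ differ. Maximality gives $m,m'<p$, since $p$ equal parts could be merged. Divide $f_\mu$ and $f_\nu$ by the common factors coming from parts smaller than $r$. The quotients are congruent to $1+mx^r$ and $1+m'x^r$ modulo $x^{r+1}$, so they differ. ∎

### Step 3: the projections

For maximal $\mu$, define the equivariant cochain map
$$e_\mu=\prod_{j=0}^k\Bigl(1-\bigl(T_j-c_j(\mu)\bigr)^{p-1}\Bigr):\ C\to C, \tag{3}$$
with the factors composed in any fixed order.

By Lemma 1 and Fermat's little theorem, $e_\mu$ acts on $M_\lambda$ as $1$ if $c_j(\lambda)\equiv c_j(\mu)\pmod p$ for all $j$, and as $0$ otherwise. By Lemma 2, it therefore acts on $H^*(F_k)$ as the projection of (1) onto $\bigoplus_{\lambda\preccurlyeq\mu}M_\lambda$.

Being an equivariant cochain map, $e_\mu$ acts on the double complex $\operatorname{Hom}_{\Sigma_k}(W,C)$, and hence on $E(k)$. On $E(k)_2=H^*(\Sigma_k;H^*(F_k))$ it acts through the coefficients, so it is the projection onto $\bigoplus_{\lambda\preccurlyeq\mu}H^*(\Sigma_k;M_\lambda)$. Each $\lambda$ lies below exactly one maximal partition, so on $E(k)_2$ we have
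$$e_\mu^2=e_\mu,\qquad e_\mu e_\nu=0\quad(\mu\ne\nu),\qquad\sum_\mu e_\mu=1 .$$
These identities pass to cohomology, so they hold on every page $E(k)_r$ with $r\ge2$.

Put $E(k,\mu)_r=e_\mu E(k)_r$. Since $e_\mu$ commutes with $d_r$, we have $E(k)_r=\bigoplus_\mu E(k,\mu)_r$ as complexes. The cohomology of the summand $E(k,\mu)_r$ is $e_\mu H(E(k)_r)=E(k,\mu)_{r+1}$. This proves the theorem. ∎

## 3. A $p$-local splitting of cochains

The classes $\alpha_{ab}$ generate $H^*(F_k;R)$ over any commutative ring $R$. The decomposition (1) and Lemma 1 also hold over $R$, with the same proofs. This yields a stronger form of the theorem.

**Proposition 3.** *Let $R$ be a commutative $\mathbb Z_{(p)}$-algebra, and let $C=C^*(F_k;R)$. There are nonnegatively graded complexes $C_\mu$ of $R[\Sigma_k]$-modules and an equivariant quasi-isomorphism*
$$C\longrightarrow\bigoplus_{\mu\text{ maximal}}C_\mu$$
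*that identifies $H^*(C_\mu)$ with $\bigoplus_{\lambda\preccurlyeq\mu}M_\lambda$. Consequently the theorem holds over $R$, and $H^*(B_k;R)$ splits compatibly as a filtered module.*

*Proof.* Fix a maximal $\mu$. For each $\nu\not\preccurlyeq\mu$, Lemma 2 provides an index $j(\nu)$ with $c_{j(\nu)}(\nu)\not\equiv c_{j(\nu)}(\mu)\pmod p$. Put
$$u_\mu=\prod_{\nu\not\preccurlyeq\mu}\bigl(T_{j(\nu)}-c_{j(\nu)}(\nu)\bigr),\qquad C_\mu=\operatorname{colim}\bigl(C\xrightarrow{u_\mu}C\xrightarrow{u_\mu}\cdots\bigr),$$
again with the factors in any fixed order.

By Lemmas 1 and 2, $u_\mu$ kills $M_\lambda$ if $\lambda\not\preccurlyeq\mu$, and multiplies it by an integer prime to $p$ if $\lambda\preccurlyeq\mu$. Cohomology commutes with sequential colimits. So the canonical map $C\to C_\mu$ from the first term induces the projection onto $\bigoplus_{\lambda\preccurlyeq\mu}M_\lambda$.

Together these maps form the required quasi-isomorphism. After applying $\operatorname{Hom}_{\Sigma_k}(W,-)$, it induces an isomorphism of first-quadrant spectral sequences from $E_2$ on, and hence of their filtered abutments. ∎

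## 4. The Arone–Mahowald theorem

We now take coefficients in $\mathbb F_p$. Call a positive integer *special* if it is a power of $p$ or, when $n$ is even, twice a power of $p$. Call a partition special if all its parts are special.

**Corollary 4** (Arone–Mahowald [AM]; compare [KL, Corollary 1.2]). *If $\lambda\vdash k$ is not special, then $H^s(\Sigma_k;M_\lambda)=0$ for all $s\ge0$.*

The deduction follows [KL, §4.2]. We add the case $s=0$, which the inductive step needs. Put $d=(n-1)(k-1)$. We use three standard facts.

**(a)** The group $H^*(F_k;\mathbb Z)$ is free of finite rank, and $M_{(k)}=H^d(F_k)$. Let $N_\lambda\le\Sigma_k$ be the stabilizer of a set partition of type $\lambda$. Then $M_\lambda$ is induced from an $N_\lambda$-module whose restriction to the normal subgroup $\prod_i\Sigma_{\lambda_i}$ is $\bigotimes_iM_{(\lambda_i)}$. This is part of the Arnold–Cohen description of $H^*(F_k)$ [Co]. The inducing module is the span of the monomials whose components form the chosen set partition.

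**(b)** $H^i(B_k)=0$ for $i>d$. Indeed, $F_k$ equivariantly deformation retracts onto a $d$-dimensional $\Sigma_k$-cell complex [BZ, §3].

**(c)** $H^i(B_k;\mathbb Q)=0$ for $i>0$, unless $n$ is even and $i=n-1$. This classical fact is, for instance, the Euclidean case of [Kn, Theorem 1.1].

*Proof of Corollary 4.* We use induction on $k$.

Suppose first that $\lambda\ne(k)$. Then $\lambda$ has a non-special part $m<k$, and $H^*(\Sigma_m;M_{(m)})=0$ by induction. The Künneth theorem gives
$$H^*\Bigl(\prod_i\Sigma_{\lambda_i};\ \bigotimes_iM_{(\lambda_i)}\Bigr)=0.$$
By (a), the Lyndon–Hochschild–Serre spectral sequence and Shapiro's lemma give $H^*(\Sigma_k;M_\lambda)=0$.

Now suppose that $\lambda=(k)$, which is maximal. Every other $\nu\preccurlyeq(k)$ has parts of the form $k/p^a$, so it is not special and is covered by the first case. Thus $E(k,(k))_2$ consists of the single row $H^*(\Sigma_k;M_{(k)})$, at height $t=d$. By the theorem, this row survives to $E(k)_\infty$. By (b), it vanishes for $s>0$.

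For $s=0$, let $L=H^d(F_k;\mathbb Z)$, so that $M_{(k)}=L/pL$. Since $k$ is not special, either $k\ge3$, or $k=2$ and $n$ is odd. In both cases (c) gives $L^{\Sigma_k}\otimes\mathbb Q\cong H^d(B_k;\mathbb Q)=0$, so $L^{\Sigma_k}=0$. The sequence $0\to L\xrightarrow{p}L\to M_{(k)}\to0$ therefore yields an exact sequence
$$0\to H^0(\Sigma_k;M_{(k)})\to H^1(\Sigma_k;L)\xrightarrow{\ p\ }H^1(\Sigma_k;L)\to H^1(\Sigma_k;M_{(k)})=0 .$$
The group $H^1(\Sigma_k;L)$ is finite, so this surjective endomorphism of it is injective. Hence $H^0(\Sigma_k;M_{(k)})=0$. ∎
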